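# One set of integers: a short proof of optimality for hierarchical locally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukes, Micheli and Pallozzi Lavorante proved a Singleton-type bound for codes with hierarchical locality, and showed that codes built from a composition $f\circ h$ attain it. We derive both theorems from one observation: the positions at which a codeword may begin and the degrees used in the construction are described by the same set of integers. The proof takes half a page and cites no result. It also gives optimal codes in every possible dimension and removes the hypothesis $\lambda\le b$. Existence over every sufficiently large field follows from the pigeonhole principle.

## 1. The theorem and its history

Fix positive integers $a,b,\lambda,m,\ell$ with $a+\lambda=m(b+1)$, and put
$$r=b+1,\qquad N=mr=a+\lambda,\qquad n=\ell N .$$

A *hierarchical locally recoverable code* (HLRC) is a linear code in $\mathbb F_q^n$ whose coordinates are partitioned into *nests* of size $N$, each partitioned into *blocks* of size $r$. One erasure in a block must be recoverable from the rest of that block, and $\lambda$ erasures in a nest from the rest of that nest. By linearity, this says exactly:

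> **(L)** A codeword with $b$ zeros in a block vanishes on that block. A codeword with $a$ zeros in a nest vanishes on that nest.

Let $f,h\in\mathbb F_q[X]$ have degrees $m$ and $r$, and put $F=f\circ h$. The pair $(f,h)$ is *$\ell$-nested* if $F$ has at least $\ell$ fibres of size $N$ in $\mathbb F_q$. In that case, let $\mathcal A$ be the union of $\ell$ such fibres, so that $|\mathcal A|=n$.

**Theorem 1** (Dukes, Micheli and Pallozzi Lavorante [DMP, Theorems II.3 and III.5]). *Let $2\le\lambda\le b$ and $\rho=mb-\lambda+1$.*

**(A)** *Every HLRC of dimension $k\ge1$ has minimum distance*
$$d\le n-\Big(\Big\lfloor\frac{k-1}{\rho}\Big\rfloor N+k_1+\Big\lfloor\frac{k_1}{b}\Big\rfloor\Big),\qquad k_1=(k-1)\bmod\rho. \tag{1}$$

**(B)** *Let $(f,h)$ be $\ell$-nested and $0\le s<\ell$. Evaluate on $\mathcal A$ all polynomials*
$$\sum_{i=0}^{s}\Big(\sum_{j=0}^{m-2}g_{ij}\,h^j+\tilde g_i\,h^{m-1}\Big)F^i,\qquad \deg g_{ij}\le r-2,\quad \deg\tilde g_i\le r-\lambda-1. \tag{2}$$
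*The result is an HLRC of dimension $(s+1)\rho$. It is optimal, meaning that equality holds in (1).*

The condition $s<\ell$ is implicit in [DMP]. It is necessary, since we shall see that no HLRC has dimension greater than $\ell\rho$.

### Previous work

For one level of locality, the Singleton-type bound is due to Gopalan, Huang, Simitci and Yekhanin [GHSY], and the polynomial construction to Tamo and Barg [TB].

Sasidharan, Agarwal and Kumar [SAK] introduced hierarchical locality. They proved a bound by a greedy rank argument, allowing overlapping repair groups, and constructed codes from multiplicative subgroups. Ballentine, Barg and Vlăduţ [BBV] gave a geometric framework, including optimal codes with $\lambda=b+2$. Chen and Barg [CB] constructed optimal cyclic codes with several levels.

For the partitioned codes considered here, (1) improves the bound of [SAK] for infinitely many parameters. The only proof of Theorem 1 that I know is the original one. It bounds the rank of a nest and assembles a large set of generator-matrix columns of rank below $k$. It then computes the dimension and maximal degree of the space (2). Finally, a calculation with floors and ceilings shows that the two resulting bounds on $d$ agree.

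### What is new

The new step is to prove the upper bound by looking at the **first nonzero coordinate** of a codeword. Its position must lie in a set $E$ that is also the set of degrees in the construction. Both bounds on $d$ are then $n$ minus the $k$-th element of $E$, so they agree before that element is computed. This eliminates the rank estimates, the selection of columns and the matching calculation.

The argument proves more than Theorem 1. It covers every $\lambda$ and every possible dimension, whereas (B) requires $\lambda\le b$ and $\rho\mid k$.

The other ingredients are known. Distinct degrees and root counting are used as in [TB]. Sets like $E$ appear in [SAK] as exponent sets of the codes constructed there.

## 2. The proof

Define
$$E=\{\,0\le e<n:\ e\bmod r<b\ \text{ and }\ e\bmod N<a\,\}=\{e_1<e_2<\cdots\}.$$
Write each integer $e\ge0$ as $e=iN+jr+u$ with $0\le j<m$ and $0\le u<r$, and set
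$$p_e=F^i\,h^j\,X^u .$$
Then $\deg p_e=e$.

**Theorem 2.** *The following hold for all parameters fixed at the start of Section 1.*

1. *Every HLRC of dimension $k\ge1$ satisfies $k\le|E|$ and $d\le n-e_k$.*
2. *If $(f,h)$ is $\ell$-nested and $1\le k\le |E|$, then the evaluations of $p_{e_1},\dots,p_{e_k}$ on $\mathcal A$ span an HLRC of dimension $k$ with $d=n-e_k$.*

**Proof of part 1.** Number the coordinates $0,\dots,n-1$ nest by nest, and block by block within each nest. Suppose the first nonzero coordinate of a codeword is at position $e$. It is preceded by $e\bmod r$ zeros in its block and by $e\bmod N$ zeros in its nest. So (L) forces $e\in E$.

In particular, a codeword vanishing on $E$ is zero, whence $k\le|E|$. Since the dimension is $k$, some nonzero codeword vanishes at the $k-1$ positions $e_1,\dots,e_{k-1}$. Its first nonzero position is at least $e_k$, so its weight is at most $n-e_k$.

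**Proof of part 2.** Take as nests the fibres of $F$ that make up $\mathcal A$. On the $mr$ points of a nest $F^{-1}(t)$, the values of $h$ are roots of $f-t$. So $h$ takes at most $m$ values there, each at most $r$ times. It therefore takes exactly $m$ values, each exactly $r$ times. Take these level sets as blocks.

Let $e=iN+jr+u\in E$.

- On a block, $F$ and $h$ are constant, so $p_e$ agrees with a polynomial of degree at most $u=e\bmod r<b$.
- On a nest, $F$ is constant, so $p_e$ agrees with a polynomial of degree at most $jr+u=e\bmod N<a$.

Thus every codeword is given by a polynomial of degree less than $b$ on each block, and less than $a$ on each nest. This gives (L).

The $p_e$ have distinct degrees. A nontrivial combination of $p_{e_1},\dots,p_{e_k}$ is therefore a nonzero polynomial of degree at most $e_k$, and has at most $e_k<n$ zeros. Hence the code has dimension $k$ and $d\ge n-e_k$. Part 1 gives equality. ∎

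**Proof of Theorem 1.** It remains only to list $E$. Since $\lambda\le b$, an integer $e=iN+jr+u<n$ lies in $E$ exactly when
$$j\le m-2\ \text{ and }\ u\le r-2,\qquad\text{or}\qquad j=m-1\ \text{ and }\ u\le r-\lambda-1. \tag{3}$$
So $E$ has $(m-1)b+(r-\lambda)=\rho$ elements in each period of length $N$, and $|E|=\ell\rho$. Within a period, these elements are listed by counting up from its start and skipping one integer after every $b$. Hence
$$e_k=\Big\lfloor\frac{k-1}{\rho}\Big\rfloor N+k_1+\Big\lfloor\frac{k_1}{b}\Big\rfloor ,$$
and part 1 of Theorem 2 is (A).

By (3), the space (2) is spanned by the $p_e$ with $e\in E$ and $i\le s$. These $e$ are the first $(s+1)\rho$ elements of $E$. So part 2, with $k=(s+1)\rho$, is (B). ∎

This completes the proof of the main theorem. Nothing below is needed for it.

**Example.** For $b=2$, $a=4$, $\lambda=2$ and $n=18$, we have
$$E=\{0,1,3,\ 6,7,9,\ 12,13,15\}.$$
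Take $q=19$, $h=X^3$ and $f=X^2$. For $k=6$ the basis is $1,X,X^3,X^6,X^7,X^9$, and $d=18-9=9$. This is the example in [DMP]. For $k=1,\dots,9$, the optimal distances are $18,17,15,12,11,9,6,5,3$.

**Remark (more levels).** Consider nested partitions into groups of sizes $n_1\mid\cdots\mid n_\tau\mid n$, where any $a_j\ge 1$ coordinates of a level-$j$ group determine that group. The proof of part 1 applies unchanged to
$$E=\{\,0\le e<n:\ e\bmod n_j<a_j\text{ for all }j\,\}.$$
For part 2, suppose the coordinates are distinct points of $\mathbb F_q$, and that $H_j$ has degree $n_j$ and is constant on each level-$j$ group. Put $p_e=X^{u_0}\prod_j H_j^{u_j}$, where $e=u_0+\sum_j u_jn_j$ is the mixed-radix expansion. On a level-$j$ group, $p_e$ agrees with a polynomial of degree at most $e\bmod n_j$, so the same proof applies.

## 3. Existence over every large field

In [DMP], Chebotarev's density theorem is used to show that the codes exist for all large $q$, with no arithmetic condition on $q$. For this conclusion it suffices to apply the pigeonhole argument of [TB, Section III-B] twice.

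**Proposition 3.** *If $q\ge\ell\,m!\,(r!)^m$, then an $\ell$-nested pair exists over $\mathbb F_q$. Hence so do all the optimal codes of Theorem 2.*

**Proof.** Every $w$-element set $S\subseteq\mathbb F_q$ is a fibre of a monic polynomial of degree $w$ with zero constant term: take $\prod_{x\in S}(X-x)$ and delete its constant term. There are $q^{w-1}$ such polynomials. So, for any $U\subseteq\mathbb F_q$, one of them has at least $\binom{|U|}{w}/q^{w-1}$ fibres of size $w$ contained in $U$.

Apply this with $U=\mathbb F_q$ and $w=r$ to obtain $h$. Let $T$ be the set of values that $h$ takes $r$ times. Apply it again with $U=T$ and $w=m$ to obtain $f$. Then $f\circ h$ has at least $\binom{|T|}{m}/q^{m-1}$ fibres of size $N$.

Put $\alpha=1/r!\le\frac12$. The hypothesis gives $q\ge r$ and $\alpha q\ge m$. Using $\prod(1-x_i)\ge1-\sum x_i$ for $x_i\in[0,1]$, we get
$$|T|\ge\alpha q\prod_{i=0}^{r-1}\Big(1-\frac iq\Big)\ge\alpha q-\frac12,$$
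and then
$$\frac{\binom{|T|}{m}}{q^{m-1}}\ge\frac{\alpha^mq}{m!}\prod_{i=0}^{m-1}\Big(1-\frac{i+1/2}{\alpha q}\Big)\ge\frac{\alpha^mq}{m!}-\frac{\alpha^{m-1}m^2}{2\,m!}\ge\ell-\frac12 .$$
The last step uses $m^2\le2^{m-1}m!$. The number of fibres is an integer, so it is at least $\ell$. ∎

Let $G_f$ and $G_h$ be the Galois groups of $f(X)-t$ and $h(X)-t$ over $\mathbb F_q(t)$. Under a constant-field hypothesis, [DMP, Proposition IV.2] gives optimal codes with
$$\ell\ge \frac{q}{|G_f|\,|G_h|^m}-O(\sqrt q).$$
When both groups are symmetric, Proposition 3 gives the same main term with an error below $1$. It does not cover smaller groups or a prescribed pair $(f,h)$. The appendix does.

## Appendix. A prescribed pair

For completeness we recover the supplementary estimate of [DMP, Lemma IV.1 and Proposition IV.2]. Unlike the proofs above, this one is not elementary. It uses the splitting field, following Micheli [M], and two standard facts about a function field $M$ of genus $g$ with full constant field $\mathbb F_q$.

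- **Hasse–Weil** [St, Theorem 5.2.3]. The field $M$ has at least $q+1-2g\sqrt q$ rational places.
- **Castelnuovo** [St, Theorem 3.11.3]. If $M$ is the compositum of two subfields over $\mathbb F_q$, of genera $\gamma_1,\gamma_2$ and finite indices $\nu_1,\nu_2$, then $g\le\nu_1\gamma_1+\nu_2\gamma_2+(\nu_1-1)(\nu_2-1)$.

**Proposition 4.** *Suppose $F(X)-t$ is separable and its splitting field $M$ over $\mathbb F_q(t)$ has full constant field $\mathbb F_q$. Then the number of fibres of $F$ of size $N$ is at least*
$$\frac{q}{|G_f|\,|G_h|^m}-2N\sqrt q-N .$$

**Proof.** Let $D=[M:\mathbb F_q(t)]$. We obtain $M$ by adjoining the roots $y_1,\dots,y_m$ of $f-t$, and then the roots of each $h-y_i$. Each $y_i$ is transcendental over $\mathbb F_q$, so $D\le|G_f||G_h|^m$.

The roots $z_1,\dots,z_N$ of $F-t$ are integral over $\mathbb F_q[t]$. At a rational place where $t$ has a finite value $t_0$, they therefore take values in $\mathbb F_q$, and $F-t_0$ splits into linear factors. These factors are distinct unless $t_0$ is one of the at most $N-1$ critical values of $F$. Each value of $t$, including $\infty$, occurs at no more than $D$ places. So there are at least $(q+1-2g\sqrt q)/D-N$ fibres of size $N$.

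It remains to show that $g\le ND$. Let $\mathbb F_q(z_1,\dots,z_j)$ have genus $g_j$ and degree $D_j$ over $\mathbb F_q(t)$. Put $\delta=D_{j+1}/D_j\le N$. Castelnuovo's inequality, applied to the compositum of this field and $\mathbb F_q(z_{j+1})$, gives
$$g_{j+1}\le\delta g_j+(\delta-1)(D_{j+1}/N-1)\le\delta g_j+D_{j+1}.$$
Thus $g_{j+1}/D_{j+1}\le g_j/D_j+1$. Since $g_1=0$, we get $g\le ND$. ∎

Applying Theorem 1(B) to these fibres gives [DMP, Proposition IV.2], with an explicit constant in every characteristic.

## References

[BBV] S. Ballentine, A. Barg and S. Vlăduţ, *Codes with hierarchical locality from covering maps of curves*, IEEE Trans. Inf. Theory 65 (2019). arXiv:1807.05473.

[CB] Z. Chen and A. Barg, *Cyclic and convolutional codes with locality*. arXiv:2004.06770.

[DMP] A. Dukes, G. Micheli and V. Pallozzi Lavorante, *Optimal locally recoverable codes with hierarchy from nested $F$-adic expansions*, IEEE Trans. Inf. Theory 69, no. 11 (2023). arXiv:2207.10383. Statement numbers refer to the arXiv version.

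[GHSY] P. Gopalan, C. Huang, H. Simitci and S. Yekhanin, *On the locality of codeword symbols*, IEEE Trans. Inf. Theory 58 (2012).

[M] G. Micheli, *Constructions of locally recoverable codes which are optimal*, IEEE Trans. Inf. Theory 66 (2020). arXiv:1806.11492.

[SAK] B. Sasidharan, G. K. Agarwal and P. V. Kumar, *Codes with hierarchical locality*, Proc. IEEE ISIT 2015. arXiv:1501.06683.

[St] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009.

[TB] I. Tamo and A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inf. Theory 60, no. 8 (2014). arXiv:1311.3284.
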